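# Sequential testing for positive dyadic operators by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hänninen, Hytönen and Li characterized the two-weight bounds of linear and bilinear positive dyadic operators by sequential testing, for all exponents in $(1,\infty)$. We give a short proof without principal cubes or a corona decomposition. In the linear case, sufficiency follows from two telescoping sums, Doob's inequality and a greedy covering lemma. The multilinear case follows by iterating one inequality for sequences. We also recover the Wolff potential characterizations.

## 1. Results and background

Cubes are dyadic cubes in $\mathbb R^d$, measures are locally finite Borel measures, and the coefficients $\lambda_Q\ge0$ are arbitrary. We use the conventions $0/0=0\cdot\infty=0$. Implicit constants depend only on the exponents.

A family $\mathcal F$ of cubes is *$\sigma$-sparse* if there are pairwise disjoint measurable sets $E(F)\subseteq F$, $F\in\mathcal F$, with $\sigma(E(F))\ge\frac12\sigma(F)$.

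### The linear theorem

Let $1<p,q<\infty$ and $1/r=(1/q-1/p)_+$. Put
$$T_R(f\sigma)=\sum_{Q\subseteq R}\lambda_Q\int_Qf\,d\sigma\cdot1_Q,\qquad T=T_{\mathbb R^d},$$
and let $\|T\|$ be the norm of $T(\,\cdot\,\sigma):L^p(\sigma)\to L^q(\omega)$. The sequential testing constants are
$$\mathfrak T_r=\sup_{\mathcal F}\bigg\|\bigg\{\frac{\|T_F(\sigma)\|_{L^q(\omega)}}{\sigma(F)^{1/p}}\bigg\}_{F\in\mathcal F}\bigg\|_{\ell^r},\qquad
\mathfrak T_r^*=\sup_{\mathcal G}\bigg\|\bigg\{\frac{\|T_G(\omega)\|_{L^{p'}(\sigma)}}{\omega(G)^{1/q'}}\bigg\}_{G\in\mathcal G}\bigg\|_{\ell^r},$$
where $\mathcal F$ is $\sigma$-sparse and $\mathcal G$ is $\omega$-sparse.

**Theorem 1.** *For all $1<p,q<\infty$,*
$$\max\Big\{\frac{\mathfrak T_r}{2p},\frac{\mathfrak T_r^*}{2q'}\Big\}\le\|T\|\le2^{1/r}p'q\,(\mathfrak T_r+\mathfrak T_r^*).$$

This is [HHL, Theorem 1.5], with explicit constants.

### The multilinear theorems

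Let $n\ge2$ and $1<p_1,\dots,p_n<\infty$. Let $\|\Lambda\|$ be the norm on $L^{p_1}(\sigma_1)\times\dots\times L^{p_n}(\sigma_n)$ of the form
$$\Lambda(f_1,\dots,f_n)=\sum_Q\lambda_Q\prod_{i=1}^n\int_Qf_i\,d\sigma_i.$$
Define $1/s_k=(1-\sum_{i\le k}1/p_i)_+$, so that $s_0=1$ and $s_1=p_1'$. For $R$ a cube or $\mathbb R^d$, put
$$\Phi_R=\sum_{Q\subseteq R}\lambda_Q\,\sigma_2(Q)\cdots\sigma_n(Q)\,1_Q.$$
Given $\sigma_k$-sparse families $\mathcal F_k$ for $2\le k\le n$, set
$$B_1(R)=\|\Phi_R\|_{L^{p_1'}(\sigma_1)},\qquad
B_k(R)=\bigg\|\bigg\{\frac{B_{k-1}(F)}{\sigma_k(F)^{1/p_k}}\bigg\}_{F\in\mathcal F_k,\ F\subseteq R}\bigg\|_{\ell^{s_k}}.$$
Define $\widetilde B_k(R)$ by the same recursion, but with the supremum over $\mathcal F_k$ taken at each step, separately for each $R$. The two testing constants are
$$\mathfrak T=\sup_{\mathcal F_2,\dots,\mathcal F_n}B_n(\mathbb R^d),\qquad\widetilde{\mathfrak T}=\widetilde B_n(\mathbb R^d).$$
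Clearly $\mathfrak T\le\widetilde{\mathfrak T}$. A subscript $\pi\in S_n$ means that the pairs $(\sigma_i,p_i)$ are first reordered by $\pi$.

**Theorem 2.** $\displaystyle\|\Lambda\|\simeq\sum_{\pi\in S_n}\mathfrak T_\pi\simeq\sum_{\pi\in S_n}\widetilde{\mathfrak T}_\pi.$

For $n=3$ these are exactly the constants $\mathfrak T_{i,j,k}$ and $\widetilde{\mathfrak T}_{i,j,k}$ of [HHL], and Theorem 2 is their bilinear Theorem 1.14.

If $\sum_i1/p_i<1$, put $\gamma_k=s_k/s_{k-1}\in(1,\infty)$ and define
$$a^{(0)}_Q=\lambda_Q\prod_i\sigma_i(Q),\qquad
a_Q^{(k)}=a_Q^{(k-1)}\bigg(\frac1{\sigma_k(Q)}\sum_{P\subseteq Q}a_P^{(k-1)}\bigg)^{\gamma_k-1},\qquad
\mathcal W=\sum_Q\frac{a_Q^{(n-1)}}{\sigma_n(Q)}1_Q.$$

**Theorem 3.** *If $\sum_i1/p_i<1$, then $\widetilde{\mathfrak T}\simeq\|\mathcal W^{1/s_{n-1}}\|_{L^{s_n}(\sigma_n)}$.*

Together with Theorem 2, this gives the Wolff potential characterizations of [Ta1] for $n=2$, of [HHL, Theorem 1.16] for $n=3$, and of [Ta3] for general $n$.

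### Previous proofs

For $p=q=2$, the testing theorem was proved by Nazarov, Treil and Volberg [NTV] with a Bellman function. Lacey, Sawyer and Uriarte-Tuero [LSU] treated $p\le q$. Treil [Tr] gave a simpler stopping-time proof for $p=q$, and Hytönen [Hy] gave a proof by parallel stopping cubes for $p\le q$. The Wolff characterization for $q<p$ is due to Cascante, Ortega and Verbitsky [COV2] and Tanaka [Ta1]. Partial ranges of the bilinear problem were settled in [LS] and [Ta2].

The simplest proofs of sequential testing that I know use parallel stopping cubes; see especially [HHL, §4.2]. The extensions in [Ta3] and, recently, by Gonçalves and Lorist [GL] use the same method. It has four steps:

1. Construct principal cubes for each function.
2. Sort all cubes by their tuple of stopping parents.
3. Use the relations between parents in different families to estimate and regroup the pieces.
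4. Apply the Carleson embedding theorem to each family.

### What is new

The contribution is the proof, which replaces this scheme by summation by parts and the discrete product rule. It needs no principal cubes, stopping parents or regrouping. The upper bound in Theorem 1 does not use the Carleson embedding theorem either. The only results assumed are the inequalities of Hölder, Minkowski and Doob, and $L^p$ duality.

Sparse families occur in the statements, so they must be produced somewhere. We obtain them from one covering lemma about a single measure and arbitrary numbers. In Theorem 1 it is applied only to the testing quantities, never to the functions, and for $p\le q$ it just picks one cube. The constant also improves: for $p=q=2$ we get $4$, where the argument of [Tr] gives $16+4\sqrt2$.

Three ideas are borrowed.

- Hänninen and Verbitsky [HV, §3.4 and Proposition 2.3] telescope running maxima to reduce $T$, for $q<p$, to two maximal operators built from averages of $T_R(\sigma)$ and $T_R(\omega)$. Steps (4) and (5) below are a variant of their reduction. We keep the function $T_R(\sigma)$ itself. Unlike its average, it increases with $R$, so a second telescoping leads directly to the testing condition.
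- The selection in Lemma 4 is that of Córdoba and Fefferman [CF].
- The test functions for necessity follow [HHL].

## 2. Tools

Cubes that are null for one of the measures contribute nothing to any of the norms above. By monotone convergence, we may therefore assume that $\lambda_Q=0$ outside a finite family $\mathcal Q$ of cubes, each of which has positive mass for all the measures. All functions are taken nonnegative.

A *sequence* is a map $w:\mathcal Q\to[0,\infty)$. Sums and maxima involving sequences run over $\mathcal Q$. We write $w^*=\max_Qw(Q)1_Q$.

Call $w$ *monotone* if $w(Q)\ge w(R)$ whenever $Q\subseteq R$. For such $w$, put
$$\Delta w(Q)=w(Q)-w(\widehat Q)\ge0.$$
Here $\widehat Q$ is the smallest cube of $\mathcal Q$ strictly containing $Q$, and $w(\widehat Q)=0$ if there is none. The cubes containing a given cube or point form a chain, so
$$w(Q)=\sum_{R\supseteq Q}\Delta w(R),\qquad w^*=\sum_R\Delta w(R)1_R.\tag{1}$$
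Products and positive powers of monotone sequences are monotone. Changing one factor at a time gives the product rule
$$\Delta(w_1\cdots w_m)\le\sum_{j}(\Delta w_j)\prod_{i\ne j}w_i.\tag{2}$$

Write $\langle f\rangle_Q^\sigma=\sigma(Q)^{-1}\int_Qf\,d\sigma$, and let $M_\sigma$ be the dyadic maximal operator. The *running maximum* of $f\in L^p(\sigma)$, $1<p<\infty$, is the monotone sequence $u(Q)=\max_{R\supseteq Q}\langle f\rangle^\sigma_R$. Doob's inequality gives
$$\|u^*\|_{L^p(\sigma)}\le\|M_\sigma f\|_{L^p(\sigma)}\le p'\|f\|_{L^p(\sigma)}.\tag{3}$$

**Lemma 4 (covering).** *For every sequence $z$ and $1\le t\le\infty$, there is a $\sigma$-sparse $\mathcal F\subseteq\mathcal Q$ with*
$$\|z^*\|_{L^t(\sigma)}\le2^{1/t}\big\|\{z(F)\sigma(F)^{1/t}\}_{F\in\mathcal F}\big\|_{\ell^t}.$$

*Proof.* If $t=\infty$, take one cube that maximizes $z$.

Otherwise, go through the cubes in order of nonincreasing $z(Q)$. Keep a cube if at least half of its mass lies outside the cubes kept before. The resulting family $\mathcal F$ is sparse by construction.

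For $\tau>0$, let $\Omega$ be the union of the kept cubes with $z(F)>\tau$. Every cube with $z(Q)>\tau$, kept or not, satisfies $\sigma(Q)\le2\sigma(Q\cap\Omega)$. Summing over the maximal such cubes gives
$$\sigma(z^*>\tau)\le2\sigma(\Omega)\le2\sum_{F\in\mathcal F:\ z(F)>\tau}\sigma(F).$$
Integrate against $t\tau^{t-1}d\tau$. ∎

**Lemma 5.** *Let $1\le s\le p$ and $1/t=1/s-1/p$. For every sequence $y$ there is a $\sigma$-sparse $\mathcal F\subseteq\mathcal Q$ such that, for every $f\in L^p(\sigma)$ with running maximum $u$,*
$$\Big(\sum_Ry(R)^s\,\Delta(u^s)(R)\Big)^{1/s}\le2^{1/t}p'\,\|f\|_{L^p(\sigma)}\bigg\|\bigg\{\frac{y(F)}{\sigma(F)^{1/p}}\bigg\}_{F\in\mathcal F}\bigg\|_{\ell^t}.$$

*Proof.* Put $z(R)=y(R)\sigma(R)^{-1/s}$. By (1) and Hölder's inequality, the sum on the left equals
$$\int\sum_Rz(R)^s\Delta(u^s)(R)1_R\,d\sigma\le\int(z^*u^*)^s\,d\sigma\le\|z^*\|_{L^t(\sigma)}^s\|u^*\|_{L^p(\sigma)}^s.$$
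Apply Lemma 4 and (3). ∎

## 3. Proof of Theorem 1

### Sufficiency

Let $u$ and $v$ be the running maxima of $f\in L^p(\sigma)$ and $g\in L^{q'}(\omega)$. Put $a(Q)=\lambda_Q\sigma(Q)\omega(Q)$ and
$$A(R)=\sum_{Q\subseteq R}a(Q)=\int_RT_R(\sigma)\,d\omega=\int_RT_R(\omega)\,d\sigma.$$
By (1) and (2),
$$\begin{aligned}
\int T(f\sigma)g\,d\omega&\le\sum_Qa(Q)u(Q)v(Q)=\sum_RA(R)\,\Delta(uv)(R)\\
&\le\sum_RA(R)u(R)\Delta v(R)+\sum_RA(R)v(R)\Delta u(R).
\end{aligned}\tag{4}$$
Let $H=\max_Ru(R)T_R(\sigma)$. By (1) and (3), the first sum on the last line equals
$$\int\sum_Ru(R)T_R(\sigma)\,\Delta v(R)1_R\,d\omega\le\int Hv^*\,d\omega\le q\,\|H\|_{L^q(\omega)}\|g\|_{L^{q'}(\omega)}.\tag{5}$$

Now let $s=\min(p,q)$, so that $1/s-1/p=1/r$. Since $T_Q(\sigma)\le T_R(\sigma)$ for $Q\subseteq R$,
$$\big(u(Q)T_Q(\sigma)\big)^s=\sum_{R\supseteq Q}\Delta(u^s)(R)\,T_Q(\sigma)^s\le\sum_R\Delta(u^s)(R)\,T_R(\sigma)^s.$$
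The right side does not depend on $Q$, so it dominates $H^s$. The triangle inequality in $L^{q/s}(\omega)$ and Lemma 5 give
$$\|H\|_{L^q(\omega)}\le\Big(\sum_R\|T_R(\sigma)\|_{L^q(\omega)}^s\,\Delta(u^s)(R)\Big)^{1/s}\le2^{1/r}p'\,\mathfrak T_r\|f\|_{L^p(\sigma)}.$$

Thus the first sum is at most $2^{1/r}p'q\,\mathfrak T_r\|f\|_{L^p(\sigma)}\|g\|_{L^{q'}(\omega)}$. Exchanging $(f,\sigma,p)$ with $(g,\omega,q')$ leaves $r$ and $p'q$ unchanged, and gives the same bound for the second sum with $\mathfrak T_r^*$. This proves the upper bound.

### Necessity

It suffices to consider a finite $\sigma$-sparse family $\mathcal F$ of cubes of positive mass. Since $\langle h\rangle_F^\sigma\le M_\sigma h$ on $E(F)$,
$$\Big(\sum_{F\in\mathcal F}(\langle h\rangle^\sigma_F)^{p'}\sigma(F)\Big)^{1/p'}\le2\|M_\sigma h\|_{L^{p'}(\sigma)}\le2p\|h\|_{L^{p'}(\sigma)}.\tag{6}$$
Let $c_F\ge0$ with $\sum_Fc_F\le1$, and put $\varphi=\sum_F(c_F/\sigma(F))^{1/p}1_F$. By Hölder's inequality, $\int\varphi h\,d\sigma$ is at most the left side of (6). Hence
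$$\|\varphi\|_{L^p(\sigma)}\le2p.\tag{7}$$
Using $T_F(\sigma)\le T(1_F\sigma)$ and $\|\cdot\|_{\ell^q}\le\|\cdot\|_{\ell^1}$, we obtain
$$\sum_Fc_F^{q/p}\bigg(\frac{\|T_F(\sigma)\|_{L^q(\omega)}}{\sigma(F)^{1/p}}\bigg)^q\le\|T(\varphi\sigma)\|^q_{L^q(\omega)}\le(2p\|T\|)^q.$$
For $x_F\ge0$ and $\theta>0$, the supremum over all such $c$ satisfies
$$\sup_c\sum_Fc_F^\theta x_F=\|x\|_{\ell^t},\qquad1/t=(1-\theta)_+.\tag{8}$$
This is duality if $\theta<1$, and is immediate if $\theta\ge1$. Taking $\theta=q/p$, so that $t=r/q$, gives $\mathfrak T_r\le2p\|T\|$. The same argument for the adjoint gives $\mathfrak T_r^*\le2q'\|T\|$. ∎

## 4. Proof of Theorem 2

### Sufficiency

We first extend Lemma 5 to $p<s<\infty$, with $t=\infty$. Normalize $\|f\|_{L^p(\sigma)}=1$. Hölder's inequality gives
$$u(R)\le\sigma(R)^{-1/p},\tag{9}$$
and convexity gives $\Delta(u^s)\le\frac spu^{s-p}\Delta(u^p)$. With $K=\max_Ry(R)\sigma(R)^{-1/p}$, it follows that
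$$\sum_Ry(R)^s\Delta(u^s)(R)\le\frac spK^s\sum_R\sigma(R)\Delta(u^p)(R)=\frac spK^s\|u^*\|_{L^p(\sigma)}^p\le(2p'K)^s.$$
Let $\mathcal F$ consist of one cube attaining $K$. We conclude that *Lemma 5 holds for all $1\le s<\infty$, with $1/t=(1/s-1/p)_+$ and constant $2p'$.*

Now let $\|f_i\|_{L^{p_i}(\sigma_i)}=1$, and let $u_i$ be the running maximum of $f_i$. Write $u_I=\prod_{i\in I}u_i$, with $u_\emptyset=1$. The next lemma removes one function from a product.

**Lemma 6.** *Let $I\subseteq\{1,\dots,n\}$ be nonempty, let $1\le s\le\infty$, and let $y$ be a sequence. Put $Y(R)=\|\{y(Q)\}_{Q\subseteq R}\|_{\ell^s}$. There are $j\in I$ and a $\sigma_j$-sparse $\mathcal F\subseteq\mathcal Q$ such that*
$$\|y\,u_I\|_{\ell^s}\le2np_j'\,\|y'\,u_{I\setminus\{j\}}\|_{\ell^t},\qquad\text{where}\quad y'(F)=\frac{1_{\mathcal F}(F)\,Y(F)}{\sigma_j(F)^{1/p_j}},\quad\frac1t=\Big(\frac1s-\frac1{p_j}\Big)_+.$$

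*Proof.* If $s<\infty$, then (1) and (2) give
$$\|y\,u_I\|_{\ell^s}^s=\sum_RY(R)^s\Delta(u_I^s)(R)\le\sum_{j\in I}\sum_R\big(Y(R)u_{I\setminus\{j\}}(R)\big)^s\Delta(u_j^s)(R).$$
Choose the $j$ with the largest inner sum, and apply Lemma 5 to the sequence $Yu_{I\setminus\{j\}}$.

If $s=\infty$, take any $j\in I$, and let $\mathcal F$ consist of one cube maximizing $yu_I$. Then use $y\le Y$ and (9). ∎

Put $y_0(Q)=\lambda_Q\prod_i\sigma_i(Q)$, and apply Lemma 6 $n$ times, starting from $y=y_0$ and $s=1$. Relabel the indices so that they are removed in the order $1,\dots,n$. We obtain $\sigma_k$-sparse families $\mathcal F_k$ such that
$$\Lambda(f_1,\dots,f_n)\le\|y_0u_1\cdots u_n\|_{\ell^1}\lesssim\|y_n\|_{\ell^{s_n}}=Y_n(\mathbb R^d),$$
where
$$y_k(F)=\frac{1_{\mathcal F_k}(F)\,Y_{k-1}(F)}{\sigma_k(F)^{1/p_k}},\qquad Y_k(R)=\|\{y_k(F)\}_{F\subseteq R}\|_{\ell^{s_k}}.$$
For $k\ge2$ this is the recursion that defines $B_k$, so it remains to compare $Y_1$ with $B_1$. For $F\subseteq R$,
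$$Y_0(F)=\int\Phi_F\,d\sigma_1\le\sigma_1(F)\langle\Phi_R\rangle_F^{\sigma_1}.$$
Hence $Y_1(R)\le2p_1B_1(R)$ by (6), and therefore $Y_n(\mathbb R^d)\le2p_1\mathfrak T$. Undoing the relabelling, we conclude that $\|\Lambda\|\lesssim\max_\pi\mathfrak T_\pi$.

### Necessity

By symmetry, and since $\mathfrak T\le\widetilde{\mathfrak T}$, it remains to prove $\widetilde{\mathfrak T}\lesssim\|\Lambda\|$. Let $N_k(R)$ be the norm of the $k$-linear form
$$(f_1,\dots,f_k)\mapsto\Lambda(f_1,\dots,f_k,1_R,\dots,1_R).$$
Then $N_n(R)=\|\Lambda\|$, and $\widetilde B_1(R)\le N_1(R)$ by duality.

Let $k\ge2$, and let $\mathcal F$ be a finite $\sigma_k$-sparse family of subcubes of $R$ of positive $\sigma_k$-mass. Take $c_F\ge0$ with $\sum_Fc_F\le1$, and functions $f_{i,F}\ge0$ in the unit ball of $L^{p_i}(\sigma_i)$ for $i<k$. Set
$$f_i=\max_Fc_F^{1/p_i}f_{i,F}\quad(i<k),\qquad f_k=\sum_F\Big(\frac{c_F}{\sigma_k(F)}\Big)^{1/p_k}1_F.$$
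Then $\|f_i\|_{L^{p_i}(\sigma_i)}^{p_i}\le\sum_Fc_F\le1$ for $i<k$, and $\|f_k\|_{L^{p_k}(\sigma_k)}\le2p_k$ by (7). With $\theta=\sum_{i\le k}1/p_i$, positivity and linearity in $f_k$ give
$$\sum_Fc_F^\theta\,\frac{\Lambda(f_{1,F},\dots,f_{k-1,F},1_F,\dots,1_F)}{\sigma_k(F)^{1/p_k}}\le\Lambda(f_1,\dots,f_k,1_R,\dots,1_R)\le2p_kN_k(R).$$
Take the supremum over the $f_{i,F}$, and then over $c$. By (8),
$$\bigg\|\bigg\{\frac{N_{k-1}(F)}{\sigma_k(F)^{1/p_k}}\bigg\}_{F\in\mathcal F}\bigg\|_{\ell^{s_k}}\le2p_kN_k(R).$$
By induction, $\widetilde B_k(R)\le(2p_2)\cdots(2p_k)N_k(R)$. Take $k=n$ and $R=\mathbb R^d$. ∎

## 5. Proof of Theorem 3

We need one lemma about a single measure. The equivalence $E\simeq J$ below is [COV1, Proposition 2.2], and the comparison with $S$ follows from [HHL, §2]. We prove both with the tools above.

**Lemma 7.** *Let $1<\gamma<\infty$, and let $b$ be a sequence, extended by zero outside $\mathcal Q$. Fix $R$, a cube or $\mathbb R^d$, and consider only cubes contained in $R$. Put*
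$$w(Q)=\frac1{\sigma(Q)}\sum_{P\subseteq Q}b(P),\qquad\phi=\sum_Q\frac{b(Q)}{\sigma(Q)}1_Q.$$
*Then the following three quantities are comparable:*
$$S=\sup_{\mathcal F\ \sigma\text{-sparse}}\sum_{F\in\mathcal F}w(F)^\gamma\sigma(F),\qquad E=\sum_Qb(Q)w(Q)^{\gamma-1},\qquad J=\int\phi^\gamma\,d\sigma.$$

*Proof.* We have $w(Q)\le\langle\phi\rangle_Q^\sigma$. Hence $S\lesssim J$ by (6), and $E\le\int\phi\,(M_\sigma\phi)^{\gamma-1}d\sigma\lesssim J$ by Hölder's inequality and (3).

Conversely, let $v$ be the running maximum of $g\in L^{\gamma'}(\sigma)$. By (1),
$$\int\phi g\,d\sigma\le\sum_Pb(P)v(P)=\sum_Qw(Q)\sigma(Q)\Delta v(Q)\le\int w^*v^*\,d\sigma.$$
By (3) and duality, $J\lesssim\int(w^*)^\gamma d\sigma$. This integral is at most $2S$ by Lemma 4, so it remains to bound it by a multiple of $E$.

Fix $\tau>0$ and $Q$. Summing over the maximal $P\subseteq Q$ with $w(P)\le\tau$ shows that
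$$\sum_{P\subseteq Q:\ w(P)\le\tau}b(P)\le\tau\sigma(Q).$$
If $w(Q)>2\tau$, the remaining terms $b(P)$, $P\subseteq Q$, therefore sum to at least $\tau\sigma(Q)$. Adding over the maximal such $Q$ gives
$$\tau\,\sigma(w^*>2\tau)\le\sum_{P:\ w(P)>\tau}b(P).$$
Integrating against $\gamma\tau^{\gamma-2}d\tau$ yields $\int(w^*)^\gamma d\sigma\le2^\gamma\gamma'E$. ∎

We now show by induction that
$$\widetilde B_k(R)^{s_k}\simeq\sum_{Q\subseteq R}a_Q^{(k)}.\tag{10}$$
At step $k$, apply Lemma 7 with $b=a^{(k-1)}$, $\sigma=\sigma_k$ and $\gamma=\gamma_k$. The right side of (10) is then $E$. For $k=1$ the left side is $J$. For $k\ge2$ it is comparable to $S$, by the induction hypothesis and the identity $s_k/p_k=\gamma_k-1$. This proves (10).

At the last step, with $k=n$ and $R=\mathbb R^d$, we have $\phi=\mathcal W$. Therefore
$$\widetilde{\mathfrak T}^{\,s_n}\simeq J=\int\mathcal W^{s_n/s_{n-1}}\,d\sigma_n,$$
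which is Theorem 3. ∎
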